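# A short proof that bounded degree trees are Ramsey good

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery, Pavez-Signé and Yan proved that a tree $T$ with maximum degree at most $\Delta$ and $n\ge C_{\Delta,\chi(H)}|H|$ vertices satisfies $R(T,H)=(\chi(H)-1)(n-1)+\sigma(H)$. We give a short, self-contained proof. It also shows that the constant can be chosen independently of $\chi(H)$.

## 1. Introduction

The Ramsey number $R(T,H)$ is the least $N$ such that every $N$-vertex graph contains $T$ or has $H$ in its complement. Let $\sigma(H)$ be the least size of a colour class in a proper $\chi(H)$-colouring of $H$. Burr [3] observed that a connected graph $T$ with $n\ge\sigma(H)$ vertices satisfies
$$R(T,H)\ge(\chi(H)-1)(n-1)+\sigma(H).$$
To see this, take the disjoint union of $\chi(H)-1$ cliques of order $n-1$ and one of order $\sigma(H)-1$. If equality holds, $T$ is called *$H$-good*.

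Chvátal [4] proved that all trees are $K_k$-good. Erdős, Faudree, Rousseau and Schelp [5] proved that sufficiently large trees of bounded degree are $H$-good for any fixed $H$. For maximum degree $\Delta$ and $\chi(H)=k$, Balla, Pokrovskiy and Sudakov [1] showed that $n\ge C_{\Delta,k}|H|\log^4|H|$ suffices. They conjectured that $n\ge C_{\Delta,k}|H|$ is enough, and Montgomery, Pavez-Signé and Yan [11] proved this. To our knowledge, theirs is the only previous proof. Linear bounds independent of $k$ are known for paths (Pokrovskiy and Sudakov [12]) and for cycles (Kuang and Wang [9]).

We prove the theorem of [11] in the following stronger form.

**Theorem 1.** *For every $\Delta$ there is a constant $C_\Delta$ such that, for every graph $H$, every tree with maximum degree at most $\Delta$ and at least $C_\Delta|H|$ vertices is $H$-good.*

### What is new

The proof in [11] has five cases. For $k=2$, one case uses a random embedding, a martingale inequality and switchings. The other uses nested random sets and a covering lemma from Montgomery's work on random graphs [10]. For $k\ge3$ there are three more embedding arguments, chosen according to the number of leaves of $T$ and the connectivity of the host graph.

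Our proof treats all trees and all values of $\sigma(H)$ alike and quotes no outside results. Its only probabilistic step is one union bound. There are three new ingredients.

* A greedy rule (Lemma 5) covers almost all of a prescribed set. The resulting losses form a geometric series, so exact covering is never needed.
* An extremal choice (Section 3, Step 1) accounts exactly for the vertices that have to be discarded, however few spare vertices there are.
* A short argument (Section 4) reduces the general case directly to the bipartite case. This also removes the dependence on $k$.

From [11] we keep the greedy first phase of Lemma 5 and the plan of embedding shrinking pieces of the tree into shrinking random sets. That plan was inspired by iterative absorption [2]. Lemma 2 is a standard cleaning step, also used in [1, 11]. Lemma 3 and Corollary 4 are versions of the method of Feldman, Friedman and Pippenger [6, 7], as refined by Haxell [8]. In Section 4, the first step and the idea of splitting the tree between two regions come from [1]. All of these are proved below.

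### Conventions

We assume $\Delta\ge2$. In a graph $G$, let $N[S]$ consist of $S$ and all neighbours of vertices of $S$. We say that $S$ **reaches** the vertices of $N[S]$ and **misses** all other vertices. If $S$ misses all of $S'$, then $S'$ misses all of $S$.

All trees are rooted, and each vertex has at most $\Delta$ children. A *leaf* is a vertex without children. A *branch* consists of a vertex and all its descendants. For each integer $1\le x\le|T|$,
$$T\text{ has a branch with between }x\text{ and }\Delta x\text{ vertices},\tag{1}$$
because a minimal branch with at least $x$ vertices has at most $1+\Delta(x-1)$.

## 2. Embedding tools

Let $d\ge1$ and $r,b\ge0$ be integers, and let $A\subseteq V\subseteq V(G)$. Call $A$ a **$(d,r,b)$-reservoir for $V$** if every $S\subseteq V$ satisfies:

* **(R1)** if $|S|>r$, then $S$ misses at most $b$ vertices of $A$;
* **(R2)** if $|S|\le r$, then $S$ reaches at least $d|S|$ vertices of $A$.

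The value $r=0$ is allowed throughout.

**Lemma 2.** *Suppose that (R1) holds and $|A|>b+2dr$. Then there is a set $W\subseteq V$ with $|W|\le r$, reaching at most $dr$ vertices of $A$, such that $A\setminus W$ is a $(d,r,b)$-reservoir for $V\setminus W$.*

*Proof.* Take $W\subseteq V$ maximal subject to $|W|\le r$ and $|N[W]\cap A|\le d|W|$. Suppose that a set $S\subseteq V\setminus W$ with $|S|\le r$ reaches fewer than $d|S|$ vertices of $A\setminus W$. Then $W\cup S$ reaches at most $d|W\cup S|\le2dr$ vertices of $A$, so it misses more than $b$. By (R1), $|W\cup S|\le r$, contradicting maximality. ∎

**Lemma 3.** *Let $A$ be a $(d,r,b)$-reservoir for $V$. Suppose that vertices of $V$ make requests one at a time, with at most $d$ requests per vertex and at most $|A|-b-2dr$ in total. Then each request by a vertex $p$ can be answered immediately with a vertex of $N[p]\cap A$, so that all answers are distinct.*

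*Proof.* Let $F$ be the set of vertices of $A$ not yet given as answers. Let $c(u)$ be $d$ minus the number of requests by $u$ answered so far. The function
$$f(S)=|N[S]\cap F|-\sum_{u\in S}c(u)$$
is submodular. We maintain $f(S)\ge0$ for all $S\subseteq V$ with $|S|\le r$. This holds initially by (R2). Call such a set *tight* if $f(S)=0$. A tight set reaches at most $dr$ vertices of $F$.

Suppose that $p$ makes a request. Then $|F|>b+2dr$, so by (R1) any subset of $V$ reaching at most $2dr$ vertices of $F$ has size at most $r$. In particular, if $S$ and $S'$ are tight, then $|S\cup S'|\le r$ and
$$0\le f(S\cup S')\le f(S)+f(S')-f(S\cap S')\le0.$$
Hence the union $Z$ of all tight sets not containing $p$ is tight.

If $N[p]\cap F\subseteq N[Z]$, then $Z\cup\{p\}$ reaches at most $dr$ vertices of $F$, so it has size at most $r$. But $f(Z\cup\{p\})=-c(p)<0$, a contradiction.

We can therefore answer with a vertex of $(N[p]\cap F)\setminus N[Z]$. This leaves $f(S)$ unchanged if $p\in S$ or $S$ is tight, and otherwise lowers it by at most one. ∎

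**Corollary 4.** *Let $m,t\ge1$, and suppose that every set of $m$ vertices of $G$ reaches at least $t+3\Delta m$ vertices. Then there is a set $W$ with $|W|<m$ such that every tree with at most $t$ vertices embeds in $G-W$ with its root on any prescribed vertex of $G-W$.*

*Proof.* If $|G|<m$, take $W=V(G)$. Otherwise let $b=|G|-t-3\Delta m$, and apply Lemma 2 with $A=V=V(G)$ and parameters $(\Delta+1,m-1,b)$ to obtain $W$.

For any $v\notin W$, the set $A'=V(G)\setminus(W\cup\{v\})$ is a $(\Delta,m-1,b)$-reservoir for $V(G)\setminus W$, and $|A'|-b-2\Delta m\ge t$. Put the root on $v$. Place each further vertex, parents before children, on the answer to a request made by the image of its parent. ∎

The next lemma makes the tree use almost all of a small set $X$ outside the reservoir.

**Lemma 5.** *Let $g\ge1$ be an integer and let $d=\Delta+g$. Let $A$ be a $(d,r,b)$-reservoir for $A\cup X$, where $A\cap X=\emptyset$, and let $v\in X$. Let $T$ be a tree with a leaf $z$, and suppose that*
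$$4\Delta^2(|X|+b+dr)\le|T|\le|A|+|X|-b-3dr.\tag{2}$$
*Then $T$ embeds in $G[A\cup X]$ with its root on $v$, with $z$ in $A$, and with at most $r/g$ vertices of $X$ unused.*

*Proof.* Put the root on $v$ and embed $T-z$ one vertex at a time, parents before children. Write $\tau$ for the vertex to be placed and $p$ for the image of its parent. To place $\tau$ *by request* means that $p$ makes a request as in Lemma 3 and $\tau$ is put on the answer.

*Phase 1.* As long as more than $r$ vertices of $X$ are unused, put $\tau$ on an unused neighbour of $p$ in $X$ if there is one. Otherwise place it by request.

At each moment of this phase, the unused part of $X$ misses all vertices that have made requests. By (R1), at most $b$ of these lie in $A$. So the phase makes at most $\Delta(|X|+b)\le|T|-|X|-2$ requests, and it ends before $T-z$ is complete.

*Phase 2.* Each of the at most $r$ unused vertices $x\in X$ now makes $g$ requests. Call the answers the *gates* of $x$; nothing is placed on them yet. Place each remaining vertex $\tau$ of $T-z$ by the first rule that applies:

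1. If $p$ is a gate of an unused vertex $x\in X$, put $\tau$ on $x$.
2. If $\tau$ has a child in $T-z$ and $p$ is adjacent to an unused gate, put $\tau$ on that gate.
3. Place $\tau$ by request.

Finally, place $z$ by request.

No vertex makes more than $d$ requests. After Phase 1, at least $|X|-r$ tree vertices lie in $X$. So in both phases the total number of requests is at most
$$|T|-|X|+r+gr\le|A|-b-2dr.$$
Lemma 3 therefore answers them all, and the embedding is completed.

Suppose that more than $r/g$ vertices of $X$ remain unused. A gate can only be used through Rule 2, and Rule 1 then ensures that the vertex of $X$ it belongs to is used. Hence the set $Y$ of gates that remain unused has more than $r$ elements.

Let $P$ consist of $X$, all gates, the vertices of $A$ that made requests in Phase 1, and the vertices of $A$ missed by $Y$. By (R1), $|P|\le|X|+gr+2b$.

Consider a vertex $\tau$ with a child in $T-z$. Either it lies in $X$ or on a gate, or it was placed by request. In the last case $p\in P$. Indeed, in Phase 1 this holds by definition, and in Phase 2 the failure of Rule 2 means that $Y$ misses $p$. Thus every vertex of $T-z$ is at most two generations below a vertex placed in $P$. Consequently
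$$|T|\le1+(1+\Delta+\Delta^2)|P|\le2\Delta^2|P|<4\Delta^2(|X|+b+dr),$$
contradicting (2). ∎

## 3. The bipartite case

Fix the constants
$$M=16\Delta^2,\qquad\varepsilon=16^{-M^6},\qquad q=12M/\varepsilon,\qquad C=q^{M+1}.$$

**Proposition 6.** *Let $m\ge1$ and $n\ge Cm$. Suppose that $n\le|G|<n+m$ and that every set of $m$ vertices of $G$ reaches at least $n$ vertices. Then $G$ contains every $n$-vertex tree $T$ with maximum degree at most $\Delta$.*

*Proof.* Write $|G|=n+s-1$, so $1\le s\le m$. No set of $m$ vertices misses $s$ vertices. By symmetry,
$$\text{every set of }s\text{ vertices misses fewer than }m\text{ vertices}.\tag{3}$$

We have $s-1$ spare vertices, whereas Corollary 4 would need about $m+3\Delta s$. Steps 1 and 2 find small sets in which far fewer are needed. We then embed $T$ piece by piece so as to finish in such a set.

**Step 1: replacing $s$ by a smaller parameter.** Let $W^*$ be a largest set, possibly empty, that misses at least $n/2$ vertices. Let $B^*$ be the set it misses. By (3), $w=|W^*|\le s-1$. Put
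$$r=\left\lfloor\frac{s-1-w}{M}\right\rfloor.$$
Call a set of $r+1$ vertices outside $W^*$ *bad* if it misses more than $\varepsilon n/4$ vertices of $B^*$.

Suppose that there are $q$ disjoint bad sets. Any $M$ of them together with $W^*$ contain at least $s$ vertices. By (3), at most $q^Mm$ vertices of $B^*$ are therefore missed by $M$ or more of the $q$ sets. Double counting gives
$$3Mn=q\varepsilon n/4<M|B^*|+q^{M+1}m\le2Mn+n,$$
a contradiction.

Delete from $V(G)$ the set $W^*$ and a maximal family of disjoint bad sets. Call the remainder $U$, and let $B=B^*\cap U$. Then $U$ contains no bad set. At most $qs$ vertices were deleted, so
$$|U|\ge n-n/M^2\qquad\text{and}\qquad|B|\ge n/4+s.$$

**Step 2: a random order.** We claim that $U$ can be ordered so that the following holds for every $1\le t\le|B|$.

> **(O)** Every set of more than $r$ vertices among the first $M^3t$ misses fewer than $t/M^3$ of the first $t$ vertices.

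List $B$ in uniformly random order, followed by $U\setminus B$ in a fixed order. Fix $t$, a set $I$ of $r+1$ positions among the first $M^3t$, and a disjoint set $J$ of at least $t/M^3$ positions among the first $t$.

Condition on the vertices in the positions $I$, and call their set $S$. The vertices in the positions $J$ form a uniformly random $|J|$-subset of $B\setminus S$. Since $S$ is not bad and $|B\setminus S|\ge n/4$, the probability that $S$ misses them all is at most $\varepsilon^{|J|}\le16^{-M^3t}$.

There are at most $4^{M^3t}$ choices of $(I,J)$. So (O) fails for some $t$ with probability at most $\sum_{t\ge1}4^{-M^3t}<1$. Fix an order satisfying (O).

**Step 3: scales.** Put $x_j=M^j(r+1)$ for $j\ge0$, and define $\ell$ by $x_{\ell+1}\le n<x_{\ell+2}$. Since $r+1\le m\le n/C$, we have $\ell\ge2$ and
$$x_{\ell-1}>n/M^3\ge Mm.\tag{4}$$
By (1), there are nested branches $T_1\subset\dots\subset T_\ell=T$ whose orders $n_j$ satisfy
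$$x_{j+1}\le n_j\le\Delta x_{j+1}\qquad(j<\ell).$$
Let $U_0=\emptyset$. For $1\le j\le\ell$, let $U_j$ consist of the first $n_j-x_j$ vertices of $U$. This is possible because $x_\ell>n/M^2$.

We use the parameters
$$g_j=\begin{cases}2^j&\text{if }j<\ell,\\2&\text{if }j=\ell,\end{cases}\qquad d_j=\Delta+g_j,\qquad b_j=\lfloor x_{j-1}/2\rfloor.$$
Set $r_j=r$ for $j<\ell$. An integer $0\le r_\ell<s$ will be chosen below. Whatever its value,
$$b_1+3d_1r_1\le7\Delta r<x_1,\qquad b_j+3d_jr_j<x_{j-1}\quad(2\le j\le\ell).\tag{5}$$
This follows from $b_1\le r$, from $6d_j\le M^{j-1}$ for $2\le j<\ell$, and from $6d_\ell s\le Mm<x_{\ell-1}$.

**Step 4: reservoirs.** We construct disjoint sets $A_1,\dots,A_{\ell+1}$ such that
$$A_j\text{ is a }(d_j,r_j,b_j)\text{-reservoir for }A_j\cup A_{j+1}\qquad(1\le j\le\ell).\tag{6}$$
Start with $W_0=\emptyset$. For $j=1,\dots,\ell$ in turn, given a set $W_{j-1}$ of at most $r$ vertices, put $L_j=U_j\setminus(U_{j-1}\cup W_{j-1})$. Then
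$$|L_j|\ge n_j-(\Delta+2)x_j\ge\tfrac34n_j>x_j.$$
We will obtain $W_j$ from Lemma 2 and set $A_j=L_j\setminus W_j$.

For $j<\ell$, let $t=|U_j|$. Then $x_j\le t\le\Delta x_{j+1}\le|B|$, so
$$|U_{j+1}|<x_{j+3}\le M^3t\qquad\text{and}\qquad t/M^3\le x_{j-1}/2.$$
By (O) and (5), Lemma 2 applies with $A=L_j$, $V=L_j\cup(U_{j+1}\setminus U_j)$ and parameters $(d_j,r,b_j)$. It gives a set $W_j$ of at most $r$ vertices such that $A_j$ is a $(d_j,r,b_j)$-reservoir for $A_j\cup L_{j+1}$. Since $A_{j+1}\subseteq L_{j+1}$, this gives (6).

For $j=\ell$, use (3) to apply Lemma 2 with
$$A=L_\ell,\qquad V=V(G)\setminus(A_1\cup\dots\cup A_{\ell-1})$$
and parameters $(d_\ell,s-1,m)$. This gives $W_\ell$. Put
$$A_{\ell+1}=V(G)\setminus(A_1\cup\dots\cup A_\ell\cup W_\ell),\qquad r_\ell=s-1-|W_\ell|.$$
The set $W_\ell$ reaches at most $d_\ell s\le n/4$ vertices of $L_\ell$, so it misses at least $n/2$ vertices. By the choice of $W^*$, we get $|W_\ell|\le w$. Therefore
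$$r_\ell\ge Mr.\tag{7}$$
If $S$ is disjoint from $W_\ell$ and $|S|>r_\ell$, then (3) applies to $S\cup W_\ell$. So $S$ misses at most $m+d_\ell s$ vertices of $A_\ell$, which is at most $b_\ell$ by (4). This proves (6) for $j=\ell$.

**Step 5: the embedding.** We allow $e_j$ spare vertices for embedding $T_j$, where
$$e_1=7\Delta r,\qquad e_j=e_{j-1}+\lfloor r_j/g_j\rfloor\quad(2\le j\le\ell).$$
Summing the geometric series and using (7), we obtain
$$e_j\le8\Delta r\quad(j<\ell),\qquad e_\ell\le8\Delta r+r_\ell/2\le r_\ell.\tag{8}$$
Write $a_j=|A_1|+\dots+|A_j|$. By construction,
$$x_j\le n_j-a_j\le x_j+|W_1|+\dots+|W_j|.\tag{9}$$

**Claim.** *Let $1\le j\le\ell$ and $v\in X\subseteq A_{j+1}$, with $|X|+a_j\ge n_j+e_j$. Then $T_j$ embeds in $G[X\cup A_1\cup\dots\cup A_j]$ with its root on $v$.*

The case $j=\ell$, $X=A_{\ell+1}$ proves the proposition, because
$$|A_{\ell+1}|+a_\ell=|G|-|W_\ell|=n+r_\ell\ge n+e_\ell.$$

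We prove the claim by induction on $j$. Shrink $X$, keeping $v$, until $|X|+a_j=n_j+e_j$. By (8) and (9), $|X|-x_j$ is at most $(8\Delta+j)r$ if $j<\ell$, and at most $s+\ell r$ if $j=\ell$. In both cases $|X|\le2x_j$.

If $j=1$, let $Q=T_1$ and let $z$ be any leaf. If $j\ge2$, let $z$ be the root of $T_{j-1}$, and obtain $Q$ from $T_j$ by deleting all of $T_{j-1}$ except $z$. We check (2) for $Q$. By (5),
$$|Q|\ge(M-\Delta)x_j\ge12\Delta^2x_j\ge4\Delta^2(|X|+b_j+d_jr_j).$$
Also, using (9),
$$|A_j|+|X|-|Q|=\begin{cases}7\Delta r&\text{if }j=1,\\ e_j+n_{j-1}-a_{j-1}-1\ge x_{j-1}-1&\text{if }j\ge2.\end{cases}$$
By (5), this is at least $b_j+3d_jr_j$.

Lemma 5 therefore embeds $Q$ in $G[A_j\cup X]$ with its root on $v$, with $z$ on some $v'\in A_j$, and with at most $\lfloor r_j/g_j\rfloor$ vertices of $X$ unused. If $j=1$, we are done. Otherwise let $X'$ consist of $v'$ and the unused vertices of $A_j$. Then
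$$|X'|\ge|A_j|+|X|-|Q|-\lfloor r_j/g_j\rfloor+1=n_{j-1}+e_{j-1}-a_{j-1}.$$
By induction, $T_{j-1}$ embeds in $G[X'\cup A_1\cup\dots\cup A_{j-1}]$ with its root on $v'$. The two embeddings meet only in $v'$, so together they embed $T_j$. ∎

## 4. Proof of Theorem 1

Put $C_\Delta=42\Delta^2C$ and $h=|H|$. Let $T$ have $n\ge C_\Delta h$ vertices and maximum degree at most $\Delta$. We prove the following by induction on $k$.

> Let $m_1,\dots,m_k$ be positive integers with sum at most $h$. If $G$ has at least $(k-1)(n-1)+m_1$ vertices and contains no copy of $T$, then its complement contains $K_{m_1,\dots,m_k}$.

Taking the $m_i$ to be the sizes of the colour classes of $H$, with $m_1=\sigma(H)$, gives the upper bound in Theorem 1. Burr's construction gives the lower bound.

The case $k=1$ is trivial. Let $k\ge2$ and suppose that $G$ is a counterexample. We will find a subgraph of $G$ to which Proposition 6 applies. First,
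$$\text{every set of }h\text{ vertices reaches at least }n\text{ vertices}.\tag{10}$$
Otherwise some set of $m_k$ vertices misses at least $(k-2)(n-1)+m_1$ vertices, and induction finds the other $k-1$ classes among these.

**A set that holds almost all of $T$.** Since $G$ contains no copy of $T$, Corollary 4 shows that every induced subgraph with at least $m_i$ vertices has a set of $m_i$ vertices reaching at most $n-1+3\Delta m_i$ vertices of that subgraph. For $i=k,k-1,\dots,3$ in turn, choose such a set in the current graph and delete everything it reaches. (If $k=2$, delete nothing.) At least $n-3\Delta h$ vertices remain at every stage. Let $R$ be the final vertex set. Then
$$\text{every set of }h\text{ vertices of }R\text{ misses fewer than }h\text{ vertices of }R,\tag{11}$$
since otherwise $R$ supplies the two remaining classes of $K_{m_1,\dots,m_k}$.

Apply Corollary 4 to $G[R]$ with $m=h$ and $t=|R|-(3\Delta+1)h$. Let $B=R\setminus W$, where $W$ is the resulting set. Since $G$ contains no copy of $T$, we have $t<n$. Hence
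$$n-4\Delta h\le|B|\le n+4\Delta h.\tag{12}$$
Put $x=7\Delta h$. As $t\ge n-x$, every tree with at most $n-x$ vertices embeds in $G[B]$ with its root on any prescribed vertex.

**Claim.** *There is a set $Y$ of at most $x$ vertices outside $B$ such that every set of $5\Delta x$ vertices of $B$ reaches at least $n$ vertices of $B\cup Y$.*

Suppose first that every set of $x$ vertices outside $B$ reaches at least $4\Delta x$ vertices outside $B$. Apply Corollary 4 to $G-B$ with $m=x$ and $t=\Delta x$, and let $Y$ be the resulting set. By (1), $T$ has a branch $T'$ with $x\le|T'|\le\Delta x<n$.

If there were an edge $uv$ with $u\in B$ and $v\notin B\cup Y$, we could embed $T'$ in $G-B$ with its root on $v$. We could also embed $T-T'$ in $G[B]$ with the parent of that root on $u$. This would give a copy of $T$. So $N[B]\subseteq B\cup Y$, and the claim follows from (10).

Otherwise, some set $Y$ of $x$ vertices outside $B$ reaches fewer than $4\Delta x$ vertices outside $B$. By (10) and (12), every set of $h$ vertices of $Y$ misses fewer than $4\Delta h+4\Delta x\le5\Delta x$ vertices of $B$. By symmetry, every set of $5\Delta x$ vertices of $B$ misses fewer than $h$ vertices of $Y$. By (11), it also misses fewer than $h$ vertices of $B$. It therefore reaches at least $|B|+x-2h\ge n$ vertices of $B\cup Y$. This proves the claim.

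Finally, let $G'=G[B\cup Y]$ and $m=6\Delta x=42\Delta^2h$, so that $n\ge Cm$. Every set of $m$ vertices of $G'$ contains at least $5\Delta x$ vertices of $B$, and so reaches at least $n$ vertices of $G'$. Together with (12), this also gives $n\le|G'|\le n+2x<n+m$. By Proposition 6, $G'$ contains $T$, a contradiction. ∎
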